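\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Paperfolding Numbers and the $p$-adic Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regular paperfolding sequence gave the first counterexample to the $t$-adic Littlewood conjecture over a finite field. The real numbers whose base-$p$ digits form a paperfolding sequence are therefore natural candidates for counterexamples to the $p$-adic Littlewood conjecture. Two main results are proved.

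First, none of these uncountably many numbers $x$ is a counterexample, whatever the prime $p$. Indeed, $q|q|_p\|qx\|\ll(\log q)^{-2}$ for infinitely many $q$. In the other direction, $n\|np^mx\|\gg\exp(-C\sqrt{\log n})$ for all $n\ge1$, uniformly in $m\ge0$.

Secondly, for every odd prime $p$, the higher-level paperfolding series proposed by Garrett and Robertson is shown to violate the $t$-adic Littlewood conjecture over $\F_p$, as they conjectured. This is done by extending a descent argument of Lai and Sprang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The following notation is fixed:
\begin{itemize}
\item $p$ is a prime and $b\ge2$ is an integer,
\item $\|x\|$ is the distance from $x\in\R$ to the nearest integer,
\item for an integer $q\geq 1$, $|q|_b=b^{-v}$, where $b^v$ is the largest power of $b$ dividing $q$,
\item $\K$ is a field.
\end{itemize}

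\subsection{Motivation}

\subsubsection{\textbf{The $p$-adic Littlewood Conjecture over $\R$}}\hfill\\
In 2004, de Mathan and Teuli\'e proposed the following variant of Littlewood's conjecture.

\begin{conjecture}[{\cite{dMT}}]\label{conj:pLC}
For every prime $p$ and every $x\in\R$,
\[\inf_{q\ge1}\;q\cdot|q|_p\cdot\|qx\|=0 .\]
\end{conjecture}

\noindent They proved it for quadratic irrationals, and Einsiedler and Kleinbock \cite{EK} showed that the exceptional set has Hausdorff dimension zero. Blackman, Kristensen and Northey \cite{BKN} approached the problem through the base-$p$ expansion of $x$. They confirmed it for morphic expansions that contain suitably growing overlaps.

\subsubsection{\textbf{The $t$-adic Littlewood Conjecture over $\K(\!(t^{-1})\!)$}}\hfill\\
For $\Theta\in\K(\!(t^{-1})\!)$, put $|\Theta|=2^{\deg\Theta}$, and let $\langle\Theta\rangle$ be the part of $\Theta$ made up of negative powers of $t$. The \textbf{$t$-adic Littlewood conjecture} ($t$-LC) asserts that the quantity
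\[c(\Theta):=\inf_{\substack{N\in\K[t]\setminus\{0\}\\ m\ge0}}|N|\cdot|\langle Nt^m\Theta\rangle|\]
is always zero. This is false. Adiceam, Nesharim and Lunnon \cite{ANL} proved that the regular paperfolding sequence gives a counterexample over $\F_3$. Garrett and Robertson \cite{GR} then dealt with the characteristics $5$, $7$ and $11$, and Adiceam and Badziahin \cite{AB} with all characteristics congruent to $3$ modulo $4$. Lai and Sprang \cite{LS} constructed a counterexample in every odd characteristic.

\subsection{Overview of Main Results}\hfill\\
Two questions left by this work are answered here. The first is whether the counterexample of \cite{ANL} survives when the variable $t$ is replaced by a prime, in which case Conjecture \ref{conj:pLC} would be false. The second is a conjecture from \cite{GR}, which names a particular series in each odd characteristic. They are the subjects of subsections \ref{sub:one} and \ref{sub:two}.

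\subsection{Main Result 1: Real Paperfolding Numbers}\label{sub:one}

\begin{definition}\label{def:pf}
Let $(\eps_k)_{k\ge0}$ be any sequence in $\{-1,1\}$. The \textbf{paperfolding sequence} with instructions $(\eps_k)_{k\geq0}$ is the sequence $\lambda=(\lambda_i)_{i\ge1}$ given by
\[\lambda_{2^k(2j+1)}=\eps_k\cdot(-1)^j\qquad(j,k\ge0).\]
The corresponding \textbf{paperfolding number} in base $b$ is $x=\sum_{i\ge1}\lambda_ib^{-i}$.
\end{definition}

\noindent The regular paperfolding sequence has $\eps_k=1$ for all $k$; see \cite{DMP} for background. Paperfolding sequences contain no long squares \cite{ABM}, so the criterion of \cite{BKN} does not apply to them.

\begin{theorem}[\textbf{Main Result 1}]\label{thm:real}
Let $x$ be any paperfolding number in base $b$.
\begin{enumerate}
\item If $b$ is odd or a power of $2$, then there are infinitely many integers $q\geq 2$ such that
\[q\cdot|q|_b\cdot\|qx\|\le\frac{2500}{(\log_bq)^2}\cdotp\]
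In particular, for every prime $p$, every paperfolding number in base $p$ satisfies Conjecture \ref{conj:pLC}.
\item For every $b\ge2$ and all integers $n\ge1$ and $m\ge0$,
\[n\cdot\|nb^mx\|\ge b^{-60\sqrt{\log_bn}-600}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
Coding $-1$ and $1$ by any two distinct base-$b$ digits replaces $x$ by $\xi=(Ax+B)/C$, where $A,B,C$ are integers and $AC\neq0$. For every integer $q$, one has $\|Cq\xi\|\le|A|\cdot\|qx\|$ and $\|Aqx\|\le|C|\cdot\|q\xi\|$. Hence, Theorem \ref{thm:real} holds for $\xi$ with different constants.
\end{remark}

\noindent The saving in part (1) comes from a large common factor that appears when $b$ is substituted into a rational function. This idea is due to Badziahin and Zorin \cite{BZ1}, who used it to show that the Thue--Morse constant is not badly approximable.

The case $m=0$ of part (2) shows that every paperfolding number has irrationality exponent $2$. For the regular sequence, this is a theorem of Guo, Wu and Wen \cite{GWW}. The proof of part (2) uses dilated Pad\'e approximants, a method of Adamczewski and Rivoal \cite{AR} and Bugeaud \cite{Bu} which was made quantitative for the Thue--Morse constant in \cite{BZ2}. The bound here is uniform in the shift $m$ and in the instructions, which need not be automatic.

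\subsection{Main Result 2: The Conjecture of Garrett and Robertson}\label{sub:two}\hfill\\
For $\nu\ge1$, the \textbf{$\nu^{\mathrm{th}}$-level paperfolding sequence} $\Pi^{(\nu)}$ is defined by letting $\Pi^{(\nu)}_{2^k(2j+1)}$ be the residue of $j$ in $\{0,1,\dots,2^\nu-1\}$. Let $p$ be odd and let $2^\nu$ be the largest power of $2$ dividing $p-1$. On computational evidence, it is predicted in \cite[Conjecture 1.8]{GR} that $\Pi^{(\nu)}$ gives a counterexample to $t$-LC over $\F_p$.

This is known when $\nu=1$ \cite{AB} and when $p=5$ \cite{GR}. For $\nu\ge2$, the series of Lai and Sprang is a different one, as they point out. Their method is extended below to a class of sequences that contains both families.

\begin{theorem}[\textbf{Main Result 2}]\label{thm:GR}
Let $p$ be an odd prime and let $2^\nu$ be the largest power of $2$ dividing $p-1$. Then, over $\F_p$,
\[c\Big(\sum_{i\ge1}\Pi^{(\nu)}_it^{-i}\Big)\ge2^{-2^{\nu+1}}.\]
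\end{theorem}

\begin{remark}
These results have the following limits. Garrett and Robertson also make a prediction about the size of the infimum, and its exact value is not determined here. Theorem \ref{thm:real}(1) is not proved for even bases other than powers of $2$. Neither the general case of Conjecture \ref{conj:pLC} nor $t$-LC over finite fields of characteristic $2$ is decided.
\end{remark}

\subsection*{Structure of the Paper}\hfill\\
Section \ref{sec:folded} introduces folded sequences, and Section \ref{sec:descent} proves the Descent Lemma for them. Theorem \ref{thm:GR} is deduced in Section \ref{sec:GR}. Section \ref{sec:lemmata} collects lemmata that are specific to paperfolding sequences, and Section \ref{sec:real} uses them to prove Theorem \ref{thm:real}. Finally, Section \ref{sec:converse} shows that the arithmetic hypothesis of the Descent Lemma cannot be dropped.

\section{The Essentials of Folded Sequences}\label{sec:folded}

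\subsection{Polynomials Acting on Sequences}\hfill\\
A polynomial $N=\sum_jN_jt^j$ acts on a sequence $a=(a_i)$ by
\[(Na)_i:=\sum_jN_j\,a_{i+j}.\]
Note that $M(Na)=(MN)a$. A \textbf{gap of length $\ell$} in a sequence is a run of $\ell$ consecutive zero terms, not necessarily maximal. Two facts are used repeatedly.
\begin{itemize}
\item If $a$ has a gap of length $\ell>\deg M$, then $Ma$ has a gap of length $\ell-\deg M$ that starts at the same index.
\item If $\Theta=\sum_{i\ge1}a_it^{-i}$ and $m\ge0$, then
\begin{equation}\label{eq:frac}
\langle Nt^m\Theta\rangle=\sum_{i\ge1}(Na)_{m+i}\,t^{-i}.
\end{equation}
\end{itemize}

\subsection{The Definition of a Folded Sequence}

\begin{definition}
Let $r\ge2$ be a power of $2$, and assume that $\K$ contains a primitive $r^{\mathrm{th}}$ root of unity. In particular, $\K$ does not have characteristic $2$. A sequence $a=(a_i)_{i\ge1}$ over $\K$ is \textbf{$r$-folded} if, for every $k\ge0$,
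\begin{itemize}
\item the sequence $(a_{2^k(2j+1)})_{j\ge0}$ has period $r$,
\item $\sum_{j=0}^{r-1}a_{2^k(2j+1)}\zeta^j\ne0$ for every primitive $r^{\mathrm{th}}$ root of unity $\zeta$.
\end{itemize}
\end{definition}

\noindent The periodic sequences attached to different values of $k$ need not be related. If $a$ is $r$-folded, then so is $(a_{2i})_{i\ge1}$.

\begin{example}\label{ex:pf}
Every paperfolding sequence is $2$-folded over $\Q$, since the relevant sum is $2\eps_k$.
\end{example}

\begin{example}\label{ex:GR}
Let $r=2^\nu$ divide $p-1$. Then $\Pi^{(\nu)}$ is $r$-folded over $\F_p$, since
\[\sum_{j=0}^{r-1}j\zeta^j=\frac{r}{\zeta-1}\ne0\]
whenever $\zeta^r=1$ and $\zeta\neq1$.
\end{example}

\section{The Descent Lemma}\label{sec:descent}

\noindent Lai and Sprang \cite[Proposition 2.3]{LS} proved the next statement for their own series, which satisfies a fixed functional equation. The proof below is their descent, carried out over the whole class of $r$-folded sequences so that no such equation is needed.

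\begin{lemma}[Descent Lemma]\label{lem:descent}
Let
\begin{itemize}
\item $r\ge2$ be a power of $2$,
\item $\K$ contain a primitive $r^{\mathrm{th}}$ root of unity that is not a square in $\K$,
\item $a$ be an $r$-folded sequence over $\K$,
\item $N\in\K[t]$ be a nonzero multiple of $t^r-1$.
\end{itemize}
Then $Na$ has no gap of length $\deg N$.
\end{lemma}

\begin{proof}
Let $\mu$ be the set of primitive $r^{\mathrm{th}}$ roots of unity. These are the $r/2$ roots of $t^{r/2}+1$. They are odd powers of one another, so none of them is a square in $\K$.

Assume that the lemma is false. Among all counterexamples $(a,N)$, choose one for which $d:=\deg N$ is minimal. Write
\[N=(t^r-1)M,\qquad M(t)=M_0(t^2)+tM_1(t^2),\qquad G(t)=t^{r/2}-1.\]
Then $N(t)=P_0(t^2)+tP_1(t^2)$, where $P_0=GM_0$ and $P_1=GM_1$. Split $a$ into
\[a'=(a_{2j})_{j\ge1}\qquad\text{and}\qquad e=(a_{2j+1})_{j\ge0}.\]

\noindent\textbf{The odd indices.} Put $\Delta=M_0^2-tM_1^2$, so that
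\[M(-t)N(t)=G(t^2)\Delta(t^2).\]
As $\deg M=d-r$, applying this polynomial to $a$ produces a gap of length $r$. The term of index $2j+1$ in the resulting sequence is $(G\Delta e)_j$. Hence, $G\Delta e$ has a gap of length $r/2$.

Since $a$ is $r$-folded, Fourier inversion gives $e_j=\sum_{\zeta^r=1}c_\zeta\zeta^j$, with $c_\zeta\ne0$ for all $\zeta\in\mu$. Moreover, $G$ equals $-2$ on $\mu$ and vanishes at every other $r^{\mathrm{th}}$ root of unity. Therefore,
\[(G\Delta e)_j=-2\sum_{\zeta\in\mu}c_\zeta\,\Delta(\zeta)\,\zeta^j.\]
This is zero for $r/2$ consecutive values of $j$. As Vandermonde matrices with distinct nodes are invertible, $\Delta(\zeta)=0$ for all $\zeta\in\mu$. That is, $M_0(\zeta)^2=\zeta M_1(\zeta)^2$. Since $\zeta$ is not a square, $M_0(\zeta)=M_1(\zeta)=0$. It follows that $t^r-1$ divides both $P_0$ and $P_1$, and so $P_0e=P_1e=0$.

\medskip\noindent\textbf{Halving the degree.} One now has
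\begin{align*}
(Na)_{2j}&=(P_0a')_j+(P_1e)_j=(P_0a')_j&&(j\geq1),\\
(Na)_{2j+1}&=(P_0e)_j+(P_1a')_{j+1}=(P_1a')_{j+1}&&(j\geq0).
\end{align*}
The gap in $Na$ contains at least $\lfloor d/2\rfloor$ indices of each parity. Hence, $P_0a'$ and $P_1a'$ both have a gap of length $\lfloor d/2\rfloor$. Let $\delta\in\{0,1\}$ be the parity of $d$. Then $P_\delta$ is a nonzero multiple of $t^r-1$ of degree $\lfloor d/2\rfloor<d$. As $a'$ is $r$-folded, the pair $(a',P_\delta)$ contradicts the minimality of $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:GR}}\label{sec:GR}

\noindent A more general statement is established first.

\begin{proposition}\label{prop:general}
Let $r$, $\K$ and $a$ be as in Lemma \ref{lem:descent}. Then $\Theta=\sum_{i\ge1}a_it^{-i}$ satisfies $c(\Theta)\ge2^{-2r}$.
\end{proposition}

\begin{proof}
Let $N\ne0$ have degree $d$. If $Na$ had a gap of length $d+2r$, then $(t^r-1)Na$ would have a gap of length $d+r$, contrary to Lemma \ref{lem:descent}. By equation \eqref{eq:frac}, one therefore has $|\langle Nt^m\Theta\rangle|\ge2^{-d-2r}$ for every $m\ge0$.
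\end{proof}

\noindent Now let $r=2^\nu$ be the largest power of $2$ dividing $p-1$. Then $\F_p$ contains a primitive $r^{\mathrm{th}}$ root of unity. This root is not a square, as $\F_p^\times$ has no element of order $2r$. Theorem \ref{thm:GR} follows from Example \ref{ex:GR} and Proposition \ref{prop:general}.\qed

\section{Lemmata on Paperfolding Sequences}\label{sec:lemmata}

\noindent From now on, $\lambda$ is a paperfolding sequence with instructions $(\eps_k)_{k\ge0}$.

\subsection{Self-Similarity}\hfill\\
Let $Q=2^k$. Two properties are immediate from Definition \ref{def:pf}. First,
\[\lambda^{(k)}:=(\lambda_{Qi})_{i\ge1}\]
is again a paperfolding sequence. Secondly,
\begin{equation}\label{eq:period}
\lambda_{i+2Q}=\lambda_i\qquad\text{whenever }Q\nmid i.
\end{equation}
Together, they allow gaps to be dilated; compare \cite[Lemma 3]{SS}.

\begin{lemma}\label{lem:dilate}
Let $N$ be a multiple of $t^2-1$ and let $Q=2^k$. Then
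\[(N(t^Q)\lambda)_i=\begin{cases}(N\lambda^{(k)})_{i/Q}&\text{if }Q\mid i,\\0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
The left-hand side involves only terms of $\lambda$ whose index is congruent to $i$ modulo $Q$. This gives the first case. The second follows from \eqref{eq:period}, because $t^{2Q}-1$ divides $N(t^Q)$ in the ring of polynomials in $t^Q$.
\end{proof}

\subsection{Periodic Approximations}

\begin{lemma}\label{lem:pattern}
For all $u,v\in\{-1,1\}$, there is an odd integer $c$ with $3\le c\le25$ such that
\[(\lambda_{c-1},\lambda_c,\lambda_{c+1})=(u,v,u).\]
\end{lemma}

\begin{proof}
For $i\ge1$, one has $\lambda_{4i\pm1}=\pm\eps_0$ and $\lambda_{4i\pm2}=\pm(-1)^i\eps_1$. Choose the sign for which $\lambda_{4i\pm2}=\lambda_{4i}$, and put $c=4i\pm1$. Then
\[\lambda_{c-1}=\lambda_{c+1}=\lambda_{4i}\qquad\text{and}\qquad\lambda_c=(-1)^i\eps_0\eps_1\lambda_{4i}.\]
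Since $\lambda_{12}=-\lambda_4$ and $\lambda_{24}=-\lambda_8$, the values $i=1,3,2,6$ give all four patterns.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $k\ge1$, $Q=2^k$ and $u,v\in\{-1,1\}$. Define
\begin{equation}\label{eq:Y}
Y(t):=\sum_{j=0}^{k-1}\frac{\eps_j\,t^{2^j}}{t^{2^{j+1}}+1}+\frac{vt^Q+u}{t^{2Q}-1}=\sum_{i\ge1}y_it^{-i}.
\end{equation}
Then $y_i\in\{-1,1\}$ for all $i$, and there is an integer $m$ with $Q\le m\le23Q$ such that
\[y_i=\lambda_i\qquad\text{for }m<i<m+4Q.\]
\end{lemma}

\begin{proof}
Expanding \eqref{eq:Y} in powers of $t^{-1}$ shows that $y_i=\lambda_i$ when $Q\nmid i$. It also shows that $y_{Qi}=v$ for odd $i$, and that $y_{Qi}=u$ for even $i$. Let $c$ be given by Lemma \ref{lem:pattern} applied to $\lambda^{(k)}$. As $c$ is odd, $y$ and $\lambda$ also agree at $Q(c-1)$, $Qc$ and $Q(c+1)$. Take $m=Q(c-2)$.
\end{proof}

\noindent The denominators in \eqref{eq:Y} are controlled by the factorisation
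\begin{equation}\label{eq:factor}
t^{2Q}-1=(t^2-1)\prod_{j=1}^{k}\big(t^{2^j}+1\big).
\end{equation}

\subsection{Producing Gaps with Small Coefficients}\hfill\\
Hadamard's inequality bounds the minors of a $d\times(d+1)$ matrix of signs by $d^{d/2}$. For Hankel matrices of $\lambda$, equation \eqref{eq:period} improves this to an exponential bound.

\begin{lemma}\label{lem:height}
For all integers $h\ge0$ and $d\ge1$, there is a nonzero $A\in\Z[t]$ such that
\begin{itemize}
\item $\deg A\le d$,
\item $(A\lambda)_{h+1}=\dots=(A\lambda)_{h+d}=0$,
\item the absolute values of the coefficients of $A$ sum to at most $32^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of the matrix
\[\mathcal H=(\lambda_{h+i+j})_{1\le i\le d,\;0\le j\le d}.\]
For $s\ge0$, write $\mathcal H=\mathcal H'+\mathcal H''$, where $\mathcal H''$ keeps the entries with $2^s\mid h+i+j$ and is zero elsewhere. By \eqref{eq:period}, the rows of $\mathcal H'$ repeat with period $2^{s+1}$, so its rank is at most $2^{s+1}$. Each row and each column of $\mathcal H''$ has at most $d/2^s+1$ nonzero entries, so its operator norm is at most $d/2^s+1$. Hence,
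\[\sigma_i\le \frac d{2^s}+1\qquad\text{for }i>2^{s+1}.\]
For $3\le i\le d$, choosing $s$ with $2^{s+1}<i\le2^{s+2}$ gives $\sigma_i\le4d/i+1\le5d/i$. The bound $\sigma_i\le5d/i$ also holds for $i\le2$, since $\sigma_1\le d+1$.

Let $\rho\geq 1$ be the rank of $\mathcal H$. Every minor of order $\rho$ has absolute value at most
\[\sigma_1\cdots\sigma_\rho\le\prod_{i=1}^d\frac{5d}{i}=\frac{(5d)^d}{d!}\le15^d.\]
By Cramer's rule, $\mathcal H$ has a nonzero kernel vector whose entries are zero or, up to sign, minors of order $\rho$. Take these as the coefficients of $A$, and note that $(d+1)15^d\le32^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

\subsection{The Upper Bound}

\subsubsection{\textbf{The Strategy}}\hfill\\
Let $Q$, $Y$ and $m$ be as in Lemma \ref{lem:periodic}. The number $(b^{2Q}-1)Y(b)$ is always an integer. The goal is to find, for infinitely many $k$, a choice of $u,v$ and an integer $n$ with
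\begin{equation}\label{eq:goal}
nY(b)\in\Z\qquad\text{and}\qquad 1\le n\le b^{2Q}/Q.
\end{equation}
To see that this suffices, note that Lemma \ref{lem:periodic} gives
\[\|b^m(x-Y(b))\|\le\sum_{i\ge4Q}2b^{-i}\le4b^{-4Q}.\]
Put $q=nb^m$. Then $b^Q\le q\le b^{25Q}$, and
\[q\cdot|q|_b\cdot\|qx\|\le n\cdot\|nb^m(x-Y(b))\|\le4n^2b^{-4Q}\le\frac4{Q^2}\le\frac{2500}{(\log_bq)^2}\cdotp\]

\subsubsection{\textbf{Odd Bases}}\hfill\\
Let $k\ge1$ be arbitrary, and take $u=-1$ and $v=1$. The last fraction in \eqref{eq:Y} becomes $1/(t^Q+1)$. Thus, $Y(b)$ is a sum of fractions with denominators $b^{2^j}+1$, where $1\le j\le k$. All of these are even, so each of them divides
\[n:=2\prod_{j=1}^k\frac{b^{2^j}+1}{2}\cdotp\]
By \eqref{eq:factor},
\[n=\frac2Q\cdot\frac{b^{2Q}-1}{b^2-1}\le\frac{b^{2Q}}Q,\]
which establishes \eqref{eq:goal}.

\subsubsection{\textbf{Powers of Two}}\label{sub:powers}\hfill\\
Let $b=2^s$ and let $j\ge0$ be arbitrary. Define
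\[L=b^{2^j},\qquad M=L^2+1,\qquad k=j+1+s2^j,\]
so that $Q=2^{j+1}L$. Take $u=v=-\eps_j$. The last fraction in \eqref{eq:Y} becomes $-\eps_j/(t^Q-1)$.

Since $L$ is even, the binomial theorem gives
\[b^Q=(M-1)^L\equiv1-LM\pmod{M^2}.\]
Hence, $D:=(b^Q-1)/M$ is an integer and $D\equiv-L\pmod M$. At $t=b$, the summand of index $j$ and the last fraction in \eqref{eq:Y} add up to
\[\frac{\eps_jL}{M}-\frac{\eps_j}{MD}=\eps_j\cdot\frac{LD-1}{MD}\cdotp\]
As $LD-1\equiv-L^2-1\equiv0\pmod M$, the denominator of this number divides $D$.

Put $n=(b^{2Q}-1)/M$. This is a multiple of $D$. By \eqref{eq:factor}, it is also a multiple of the denominator of every other summand of $Y(b)$. Finally, $L\ge2^{2^j}\ge2^{j+1}$, so $M>L^2\ge Q$. This establishes \eqref{eq:goal} and completes the proof of part (1).

\subsection{The Lower Bound}\hfill\\
Fix integers $n\ge1$ and $m\ge0$, and put $\ell=\log_bn$.

\subsubsection{\textbf{Choosing the Parameters}}\hfill\\
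Let $Q=2^k$ be the least power of $2$ satisfying $Q\ge\sqrt{5\ell}+23$. Define
\[d=\lceil\ell/Q\rceil+3,\qquad H=32^d,\qquad h=\lfloor m/Q\rfloor.\]
One has $5d+3\le5\ell/Q+23\le Q$. Therefore,
\begin{equation}\label{eq:params}
b^Q\ge6H\qquad\text{and}\qquad b^{Q(d-4)}<n\le b^{Q(d-3)}.
\end{equation}

\subsubsection{\textbf{An Auxiliary Approximation}}\hfill\\
Apply Lemma \ref{lem:height} to $\lambda^{(k)}$, with these values of $h$ and $d$, to obtain a polynomial $A$. Put
\[N=(t^2-1)A\qquad\text{and}\qquad w=N\lambda^{(k)}.\]
The terms of $w$ are integers of absolute value at most $2H$, and $w_{h+1}=\dots=w_{h+d-2}=0$. Since $-1$ is not a square in $\Q$, Example \ref{ex:pf} and Lemma \ref{lem:descent} show that $w$ has no gap of length $d+2$. Hence, the least $g\ge1$ with $w_{h+g}\ne0$ satisfies
\begin{equation}\label{eq:g}
d-1\le g\le d+2.
\end{equation}

Let $z=N(b^Q)$. This is an integer with $|z|\le2Hb^{Q(d+2)}$. By Lemma \ref{lem:dilate},
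\[zb^mx\equiv\sum_{i\ge1}(N(t^Q)\lambda)_{m+i}\,b^{-i}=\sum_{i\ge h+g}w_i\,b^{m-Qi}=:\eta\pmod 1.\]
The terms of the last sum with $i>h+g$ contribute at most
\[\frac{2H}{b^Q-1}\cdot b^{m-Q(h+g)}\le\frac12\cdot b^{m-Q(h+g)}\]
in absolute value. Since $1\le|w_{h+g}|\le2H$ and $0\le m-Qh<Q$, inequality \eqref{eq:g} yields
\begin{equation}\label{eq:eta}
\frac12\,b^{-Q(d+2)}\le|\eta|\le3H\,b^{-Q(d-2)}.
\end{equation}

\subsubsection{\textbf{Completing the Proof}}\hfill\\
By \eqref{eq:params} and \eqref{eq:eta}, one has $n|\eta|\le3Hb^{-Q}\le\frac12$. Consequently,
\[n|\eta|=\|n\eta\|=\|z\cdot nb^mx\|\le|z|\cdot\|nb^mx\|.\]
In particular, $z\ne0$. Using \eqref{eq:params} and \eqref{eq:eta} once more,
\[n\cdot\|nb^mx\|\ge\frac{n^2|\eta|}{|z|}\ge\frac{b^{2Q(d-4)}}{4H\,b^{2Q(d+2)}}=\frac{b^{-12Q}}{4H}\ge b^{-13Q}.\]
Finally, $13Q\le26\sqrt{5\ell}+598\le60\sqrt\ell+600$. This proves part (2).\qed

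\section{The Role of the Non-Square}\label{sec:converse}

\noindent Let $p$ be odd. By Proposition \ref{prop:general}, every paperfolding sequence gives a counterexample to $t$-LC over $\F_p$ when $p\equiv3\pmod4$. The cancellation found in subsection \ref{sub:powers} shows that this can fail once $-1$ is a square.

\begin{proposition}
Assume that the order of $2$ modulo the odd prime $p$ is divisible by $4$, as happens whenever $p\equiv5\pmod8$. Then, for every paperfolding sequence $\lambda$, the series $\Lambda=\sum_{i\ge1}\lambda_it^{-i}$ satisfies $c(\Lambda)=0$ over $\F_p$.
\end{proposition}

\begin{proof}
Fix $L=2^f$, with $f\ge1$, such that $L^2=-1$ in $\F_p$. For arbitrary $j\ge0$, apply Lemma \ref{lem:periodic} with $k=j+1+f$ and $u=v=-\eps_j$, and reduce modulo $p$. Put
\[M=t^{2^{j+1}}+1\qquad\text{and}\qquad D=(t^Q-1)/M.\]
Since $t^Q=(M-1)^L$, the quotient $D$ is a polynomial and $D\equiv-L\pmod M$. The summand of index $j$ and the last fraction in \eqref{eq:Y} add up to
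\[\eps_j\cdot\frac{t^{2^j}D-1}{MD}\cdotp\]
The polynomial $t^{2^j}-L$ divides both $M$ and $t^{2^j}D-1$. Hence, by \eqref{eq:factor}, $NY$ is a polynomial for
\[N=\frac{t^{2Q}-1}{t^{2^j}-L}\cdotp\]
Lemma \ref{lem:periodic} gives $|\langle t^m(\Lambda-Y)\rangle|\le2^{-4Q}$, and so
\[|N|\cdot|\langle Nt^m\Lambda\rangle|\le|N|^2\cdot2^{-4Q}=2^{-2^{j+1}}.\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\noindent The remaining primes $p\equiv1\pmod 8$ are not covered by this argument.

\end{document}
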